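\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\title{Multispecies juggling by adjacent swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the product formula, due to Ayyer,
  Bouttier, Corteel, Linusson and Nunzi, for the stationary
  distribution of the multispecies juggling Markov chain. We observe
  that a throw, with all the bumps that it causes, is a left-to-right
  sweep of random adjacent swaps, and that each swap preserves the
  product weight on its own. Stationarity thus reduces to that of a
  chain with two states. The formulas for the multispecies add-drop
  and annihilation models follow at once.
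\end{abstract}

\maketitle

\section{Introduction}
\label{sec:in}

When a nonreversible Markov chain has a stationary distribution of
product form, one would like a reason for it that can be seen in the
dynamics. Random juggling offers several such chains. The first ones
were solved by Warrington \cite{Warrington}, and weighted versions by
Engstr\"om, Leskel\"a and Varpanen \cite{ELV} and by Ayyer, Bouttier,
Corteel and Nunzi \cite{ABCN}. Ayyer, Bouttier, Corteel, Linusson and
Nunzi \cite{ABCLN} then allowed balls of several weights, a heavy ball
being able to bump a lighter one. Their main theorem, restated below
as Theorem~\ref{thm:main}, gives the stationary distribution of this
chain and its normalisation factor.

The proof in \cite{ABCLN} attaches an auxiliary word to each state,
defines an enriched chain on these pairs, reconstructs all the
predecessors of an enriched state by a reverse induction, and lumps
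the result. We know of no other proof for an arbitrary number of
species. For two species, there is also a direct verification by a
telescoping sum over predecessors \cite[Section 2.3]{ABCN}. Related
chains that run backwards were studied by Knutson \cite{Knutson}, using
matrices over finite fields, and by Ayyer and Linusson \cite{AL}, who
check the master equation by induction.

In this paper, we show that the transition matrix is a product of
local moves, each of which preserves the claimed distribution because
of a $2\times2$ identity. This removes both the enriched chain and the
search for predecessors. The same factorisation replaces the
irreducibility argument of \cite{ABCLN} by bubble sort.

Section~\ref{sec:def} recalls the model and states the theorem, and
Section~\ref{sec:moves} contains the whole proof. In
Section~\ref{sec:fluct}, we deduce the formulas of \cite{ABCLN} for the
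add-drop and annihilation models. The overwriting model and the model
with several jugglers from that paper are not treated here.

\begin{rem}
  \label{rem:strategy}
  Our strategy is a standard one in Monte Carlo sampling: if
  $\pi M_i=\pi$ for every $i$, then $\pi M_1\cdots M_{n-1}=\pi$. Such a
  product is called a \emph{systematic scan}, see Diaconis and Ram
  \cite[Section 2b]{DR}. They study scans by adjacent transpositions
  for the Mallows measure, and our moves reduce to theirs for a
  one-parameter choice of weights (Remark~\ref{rem:metropolis}). The
  idea of cutting a bumping transition into one-site steps appears in
  \cite[Section 5]{Knutson}, where a one-parameter backward chain is
  drawn out by means of intermediate ``hatted'' states. Our
  contribution is to recognise the chain of \cite{ABCLN}, with all its
  parameters, as a systematic scan on its own state space. The
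  computation of the normalisation factor is that of \cite{ABCLN},
  rephrased.
\end{rem}

\section{Multispecies juggling}
\label{sec:multi}

\subsection{Definition and stationary distribution}
\label{sec:def}

We follow the notation of \cite[Section 2.1]{ABCLN}. Let
$n_1,\ldots,n_T$ be nonnegative integers with sum $n\geq1$, and let
$St_{n_1,\ldots,n_T}$ be the set of words $w=w_1\cdots w_n$ in which
each letter $t\in\{1,\ldots,T\}$ occurs $n_t$ times. Letters are
thought of as balls, a larger letter being a \emph{lighter} ball. Fix
nonnegative reals $z_1,z_2,\ldots$ with $z_1>0$, which is needed for
the transition probabilities to be defined, and put
\begin{equation}
  y_i=z_1+\cdots+z_i, \qquad
  J_w(m,t)=1+\#\{\ell \mid m\leq \ell\leq n,\ w_\ell>t\}.
\end{equation}
We call $E_w(i)=J_w(i,w_i)$ the \emph{index} of the ball at position
$i$. It is one more than the number of lighter balls to its right.

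At each step, the first ball is thrown. It either goes to the far
right or takes the place of a lighter ball, which is then thrown
further right in the same manner. Formally, a \emph{bumping sequence}
for $w$ is a sequence of integers
\[
  1=a(1)<\cdots<a(k)=n+1
  \quad\text{such that}\quad
  w_{a(1)}<\cdots<w_{a(k-1)}.
\]
The word $w^a$ is obtained by putting the ball $w_{a(\ell-1)}$ at
position $a(\ell)-1$ for $\ell=2,\ldots,k$, and moving every other ball
one step to the left. In the \emph{Multispecies Juggling Markov Chain
(MSJMC)}, the sequence $a$ is chosen with probability
\begin{equation}
  \label{eq:prob}
  p_w(a)=\prod_{\ell=2}^k
  \frac{z_{J_w(a(\ell),\,w_{a(\ell-1)})}}
       {y_{J_w(a(\ell-1),\,w_{a(\ell-1)})}},
\end{equation}
and the next state is $w^a$. We write $P$ for the transition matrix.

\begin{exmp}
  \label{ex:first}
  In the running example of \cite{ABCLN}, $w=132132$ and
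  $a=(1,3,5,7)$. Then $w^a=311223$ and
  $p_w(a)=\frac{z_4}{y_5}\cdot\frac{z_2}{y_2}\cdot\frac{z_1}{y_1}$.
\end{exmp}

We can now state the result to be proved.

\begin{thm}[{\cite[Section 2.1]{ABCLN}}]
  \label{thm:main}
  The MSJMC on $St_{n_1,\ldots,n_T}$ has the stationary distribution
  $\pi=\phi/Z$, where
  \begin{equation}
    \label{eq:main}
    \phi(w)=\prod_{i=1}^n y_{E_w(i)}, \qquad
    Z=\prod_{t=1}^T h_{n_t}(y_1,\ldots,y_{n-n_1-\cdots-n_t+1}),
  \end{equation}
  and $h_m$ denotes the complete homogeneous symmetric polynomial of
  degree $m$. If all $z_i$ are positive, the chain is irreducible and
  aperiodic, so that $\pi$ is its only stationary distribution.
\end{thm}

\subsection{The local moves}
\label{sec:moves}

For $1\leq i<n$, let $s_iw$ be the word $w$ with its $i$'th and
$(i+1)$'th letters swapped. We define a random move on
$St_{n_1,\ldots,n_T}$, with transition matrix $M_i$, as follows.
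\begin{itemize}
\item If $w_i\geq w_{i+1}$, go to $s_iw$.
\item If $w_i<w_{i+1}$, let $e=E_w(i)\geq2$. Stay at $w$ with
  probability $z_e/y_e$, and go to $s_iw$ with probability
  $y_{e-1}/y_e$.
\end{itemize}
The two probabilities add up to $1$, since $y_e=z_e+y_{e-1}$.

\begin{lem}
  \label{lem:moves}
  We have \textup{(i)} $\phi M_i=\phi$ for all $i$, and
  \textup{(ii)} $P=M_1M_2\cdots M_{n-1}$.
\end{lem}

\begin{proof}
  (i) The move $M_i$ fixes the words with $w_i=w_{i+1}$. It acts on the
  other words within pairs $\{w,s_iw\}$, where we take $w_i<w_{i+1}$.
  Going from $w$ to $s_iw$ lowers the index $e$ of the ball $w_i$ by
  one, and does not change the index of any other ball. Hence
  $(\phi(w),\phi(s_iw))$ is proportional to $(y_e,y_{e-1})$, and indeed
  \[
    (y_e,\ y_{e-1})
    \begin{pmatrix} z_e/y_e & y_{e-1}/y_e\\ 1&0\end{pmatrix}
    =(y_e,\ y_{e-1}).
  \]

  (ii) Apply $M_1,\ldots,M_{n-1}$ to $w$ in this order. Just before the
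  $i$'th move, call the ball at position $i$ the \emph{flying} ball.
  The balls to its right are still $w_{i+1},\ldots,w_n$. Either it
  passes $w_{i+1}$, which moves one step left, or it lands at position
  $i$ and $w_{i+1}$ takes off. The second option exists exactly when
  $w_{i+1}$ is lighter. The last flying ball lands at position $n$. So
  the possible runs correspond bijectively to the bumping sequences
  $a$, with $a(1),\ldots,a(k-1)$ the take-off positions, and the run
  $a$ ends at $w^a$.

  In this run, the ball $t=w_{a(\ell-1)}$ takes off with index
  $e=J_w(a(\ell-1),t)$ and lands with index $f=J_w(a(\ell),t)$. Its
  index drops by one at each lighter ball that it passes, and it passes
  the other balls with probability $1$. Its flight and landing
  therefore contribute
  \[
    \frac{y_{e-1}}{y_e}\,\frac{y_{e-2}}{y_{e-1}}\cdots
    \frac{y_f}{y_{f+1}}\cdot\frac{z_f}{y_f}=\frac{z_f}{y_e}.
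  \]
  This includes the last flight, whose landing is forced, since then
  $f=1$ and $z_1/y_1=1$. These contributions are the factors of
  \eqref{eq:prob}.
\end{proof}

\begin{exmp}
  With the flying ball underlined, the transition of
  Example~\ref{ex:first} becomes
  \begin{align*}
    \underline{1}32132
    &\xrightarrow{y_4/y_5} 3\underline{1}2132
     \xrightarrow{z_4/y_4} 31\underline{2}132
     \xrightarrow{\ 1\ } 311\underline{2}32\\
    &\xrightarrow{z_2/y_2} 3112\underline{3}2
     \xrightarrow{\ 1\ } 31122\underline{3}.
  \end{align*}
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Lemma~\ref{lem:moves} gives $\phi P=\phi$.

  To sum $\phi$, build a word by inserting all the letters $T$, then
  all the letters $T-1$, and so on. No insertion changes the index of a
  ball already present. For the letters $t$, we choose a multiset of
  $n_t$ gaps among the $g=n-n_1-\cdots-n_t+1$ available ones, and a ball
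  put in the $j$'th gap from the right has index $j$. These choices
  have total weight $h_{n_t}(y_1,\ldots,y_g)$, whence
  $\sum_w\phi(w)=Z$.

  Finally, let all $z_i$ be positive. The run that never swaps an
  increasing pair then has positive probability, and it is a pass of
  bubble sort. It fixes the sorted word $1^{n_1}\cdots T^{n_T}$, and $n$
  such passes lead to that word from any state. So there is exactly one
  closed communicating class, and it is aperiodic. No state is
  transient, because $\pi$ is stationary and everywhere positive.
\end{proof}

\begin{rem}
  \label{rem:metropolis}
  The move $M_i$ replaces $w$ by $s_iw$ with probability
  $\min(1,\phi(s_iw)/\phi(w))$, which is the Metropolis rule
  \cite{Metropolis}. When $y_e=q^{e-1}$ with $q\geq1$, it is the Hecke
  algebra move of \cite{DR}, up to conventions; see
  \cite[Section 2]{ABGS} for its action on words with repeated letters.
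\end{rem}

\section{Multispecies juggling with fluctuating types}
\label{sec:fluct}

The add-drop and annihilation models of \cite[Section 3]{ABCLN} live
on the set $St_n^T$ of all words of length $n$ in $1,\ldots,T$. We will
see that both have the following form. From the state $w=w_1u$, replace
the first letter by $j$ with some probability $r_u(j)$, and then make
one step of the MSJMC from $ju$. Let $d_u(t)$ be one more than the
number of letters of $u$ exceeding $t$, so that $d_u(t)=J_w(2,t)$.

\begin{lem}
  \label{lem:fluct}
  Let $\psi$ be a function on $St_n^T$ such that $\psi(w)/\phi(w)$
  depends only on the multiset of letters of $w$, and such that
  $\psi(ju)=r_u(j)\sum_t\psi(tu)$ for all $j$ and $u$. Then $\psi$ is
  invariant under the above chain.
\end{lem}

\begin{proof}
  The replacement preserves $\psi$ by the second hypothesis. The MSJMC
  step preserves it by the first hypothesis and Theorem~\ref{thm:main}.
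\end{proof}

As noted in \cite{ABCLN}, both models are irreducible and aperiodic
when all their parameters are positive: any word is reached in exactly
$n$ steps by throwing its letters in turn to the far right. The
stationary distributions below are then unique.

\subsection{Add-drop model}

Let $c_1,\ldots,c_T$ be nonnegative reals, not all zero. In this model,
a letter $j$ and a bumping sequence $a$ for $ju$ are chosen with the
probability obtained from $p_{ju}(a)$ by changing its first factor
$z_{J_w(a(2),j)}/y_{d_u(j)}$ into
$c_jz_{J_w(a(2),j)}/\sum_t c_ty_{d_u(t)}$. This probability is
$r_u(j)\,p_{ju}(a)$, with
\[
  r_u(j)=\frac{c_j\,y_{d_u(j)}}{\sum_t c_t\,y_{d_u(t)}}.
\]

\begin{thm}[{\cite[Section 3.1]{ABCLN}}]
  The add-drop model has a stationary distribution proportional to
  $\psi(w)=\prod_i c_{w_i}y_{E_w(i)}$, with normalisation factor
  \[
    \sum_{n_1+\cdots+n_T=n}\ \prod_{t=1}^T
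    c_t^{n_t}\,h_{n_t}(y_1,\ldots,y_{n-n_1-\cdots-n_t+1}).
  \]
\end{thm}

\begin{proof}
  Defining $\psi$ on shorter words by the same formula, we have
  $\psi(ju)=c_jy_{d_u(j)}\psi(u)$, so Lemma~\ref{lem:fluct} applies. The
  normalisation factor is obtained by summing \eqref{eq:main} over
  $n_1,\ldots,n_T$ with the weights $c_1^{n_1}\cdots c_T^{n_T}$.
\end{proof}

\subsection{Annihilation model}

Assume that $z_1+\cdots+z_{n+1}=1$. In this model, for $j<T$, the first
factor of $p_{ju}(a)$ is changed into
$z_{J_w(a(2),j)}\prod_{t<j}(1-y_{d_u(t)})$. With the remaining
probability, the letter $T$ is thrown to the far right. The probability
of $(j,a)$ is again $r_u(j)\,p_{ju}(a)$, now with
\[
  r_u(j)=y_{d_u(j)}\prod_{t<j}(1-y_{d_u(t)})\quad(j<T),
  \qquad
  r_u(T)=\prod_{t<T}(1-y_{d_u(t)}).
\]
These numbers add up to $1$ by telescoping, for any word $u$ of length
less than $n$.

\begin{thm}[{\cite[Section 3.2]{ABCLN}}]
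  The annihilation model has the stationary distribution
  \[
    \psi(w)=\prod_{i:\,w_i<T}y_{E_w(i)}\
    \prod_{t=1}^{T-1}\ \prod_{p=1}^{\#\{m\mid w_m>t\}}(1-y_p).
  \]
\end{thm}

\begin{proof}
  Define $\psi$ on shorter words by the same formula. Prepending $j$ to
  $u$ creates the factor $1-y_{d_u(t)}$ for each $t<j$, and the factor
  $y_{d_u(j)}$ if $j<T$. Thus $\psi(ju)=r_u(j)\psi(u)$ and
  $\sum_j\psi(ju)=\psi(u)$. By induction on the length, $\psi$ has total
  mass $1$. Every letter $T$ has index $1$, so $\psi/\phi$ depends only
  on the multiset of letters, and Lemma~\ref{lem:fluct} applies.
\end{proof}

\section{Open Problems}

For geometric weights, Diaconis and Ram \cite{DR} use the Hecke algebra
to estimate the mixing time of certain scans. It would be interesting
to know whether Lemma~\ref{lem:moves} leads to such estimates for the
MSJMC with general $z_i$. One may also ask whether the chain with
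several jugglers has a factorisation of the same kind, which could
suggest the multiparameter version sought in \cite{ABCLN}.

\begin{thebibliography}{99}

\bibitem{ABCLN}
A.~Ayyer, J.~Bouttier, S.~Corteel, S.~Linusson and F.~Nunzi,
\emph{Bumping sequences and multispecies juggling},
Adv. in Appl. Math. \textbf{98} (2018), 100--126. arXiv:1504.02688.

\bibitem{ABCN}
A.~Ayyer, J.~Bouttier, S.~Corteel and F.~Nunzi,
\emph{Multivariate juggling probabilities},
Electron. J. Probab. \textbf{20} (2015), 1--29. arXiv:1402.3752.

\bibitem{ABGS}
A.~Ayyer, S.~Brauner, J.~de~Gier and A.~Schilling,
\emph{$q$-deformations of the Tsetlin library}, arXiv:2601.21195.

\bibitem{AL}
A.~Ayyer and S.~Linusson,
\emph{Reverse juggling processes}, arXiv:1706.03956.

\bibitem{DR}
P.~Diaconis and A.~Ram,
\emph{Analysis of systematic scan Metropolis algorithms using
Iwahori--Hecke algebra techniques},
Michigan Math. J. \textbf{48} (2000), 157--190. arXiv:math/0401318.

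\bibitem{ELV}
A.~Engstr\"om, L.~Leskel\"a and H.~Varpanen,
\emph{Geometric juggling with $q$-analogues}, arXiv:1310.2725.

\bibitem{Knutson}
A.~Knutson,
\emph{Randomly juggling backwards}, arXiv:1601.06391.

\bibitem{Metropolis}
N.~Metropolis, A.~W.~Rosenbluth, M.~N.~Rosenbluth, A.~H.~Teller and
E.~Teller,
\emph{Equation of state calculations by fast computing machines},
J. Chem. Phys. \textbf{21} (1953), 1087--1092.

\bibitem{Warrington}
G.~S.~Warrington,
\emph{Juggling probabilities},
Amer. Math. Monthly \textbf{112} (2005), 105--118.

\end{thebibliography}

\end{document}
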